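\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fj}{\mathfrak j}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\Kos}{\mathrm{Kos}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tw}{Tw}
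\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Batyrev mirror pairs via spheres and tori]{Homological mirror symmetry for Batyrev mirror pairs, via spheres and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the homological mirror symmetry theorem of Ganatra--Hanlon--Hicks--Pomerleano--Sheridan for Batyrev mirror pairs, in its full generality, including positive characteristic. We compute the homogeneous coordinate ring of the mirror by evaluating Floer classes on Lagrangian tori. Every Lagrangian involved is compact, and the only holomorphic curve we count explicitly is a constant triangle.
\end{abstract}
\maketitle

\section{Introduction}

To a pair of dual reflexive polytopes, Batyrev attached two Calabi--Yau hypersurfaces in toric varieties, and predicted that they are mirror \cite{Bat}. In Kontsevich's formulation \cite{Kon}, this means that the Fukaya category of one is derived equivalent to the category of coherent sheaves on the other. Seidel established such an equivalence for the quartic surface \cite{Sei-quartic}. It was subsequently obtained for hypersurfaces in projective space \cite{She-CY}, for Greene--Plesser mirrors \cite{SS}, and for projective K3 surfaces \cite{HK}.

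Ganatra, Hanlon, Hicks, Pomerleano and Sheridan proved it for a large class of Batyrev pairs of dimension at least three \cite{GHHPS}. Their argument combines microlocal sheaf theory, a comparison of two versions of toric mirror symmetry, adjoint functors between partially wrapped Fukaya categories, symplectic cohomology, and a versality theorem. Bai and Haney have since built mirror functors for more general degenerations from fixed point Floer cohomology \cite{BH}, but they rely on \cite{GHHPS} to identify their mirror with Batyrev's. In this paper we prove the theorem of \cite{GHHPS} without any of these tools.

We set up the two sides of the mirror pair in Sections \ref{ss:toric}--\ref{ss:Bintro}, state the theorem in Section \ref{ss:statement}, and explain the proof and its sources in Section \ref{ss:overview}.

\subsection{Toric data}\label{ss:toric}

Fix a field $\Bbbk$, a lattice $M\cong\Z^n$, and a reflexive polytope $\Delta\subset M_\R$ with polar dual $\Delta^*\subset M^*_\R$. Let $\Sigma$ and $\Sigma^*$ be the normal fans of $\Delta$ and $\Delta^*$. We assume throughout that
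\[ \text{$\Sigma^*$ is smooth}\qquad\text{and}\qquad d:=n-1\ge3.\]
The non-zero lattice points of $\Delta$ are then its vertices. They form the set $V$ of ray generators of $\Sigma^*$, and we identify a cone $\sigma\in\Sigma^*$ with its set of generators. We use the following notation.
\begin{itemize}
\item $\ell_\alpha(x)=1+\langle\alpha,x\rangle$ for $\alpha\in V$. Thus $\Delta^*=\{\text{all }\ell_\alpha\ge0\}$, with facets $\Delta^*_\alpha=\Delta^*\cap\{\ell_\alpha=0\}$.
\item $\Gamma=\Z\oplus M^*$. For $\gamma=(k,m)$ we put $|\gamma|=k$ and $\ell_\alpha(\gamma)=k+\langle\alpha,m\rangle$. In sums, $m\in M^*$ stands for $(0,m)$.
\item $C\subset\Gamma_\R$ is the cone $\{\text{all }\ell_\alpha\ge0\}$, and $\Gamma_\sigma=\{\gamma\in\Gamma:\ell_\alpha(\gamma)=0\text{ for all }\alpha\in\sigma\}$.
\item $P$ is the set of lattice points on faces of $\Delta^*$ of codimension at least two.
\end{itemize}
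Finally, fix $\kappa\in\R_{>0}^P$ and a subgroup $K\subset\R$ containing every $\kappa_p$.

\subsection{Symplectic construction}\label{ss:Aintro}

Take the largest convex, positively homogeneous function on $M^*_\R$ whose value at each $p\in P$ is at most $\kappa_p$. Its domains of linearity form a fan $\Sigma_\kappa$, with complex toric variety $Y_\kappa$. The \emph{MPCS condition} asks that $\Sigma_\kappa$ be a projective simplicial refinement of $\Sigma$ with ray generators $P$, and that $Y_\kappa$ be smooth away from the preimages of the fixed points of the toric variety of $\Sigma$. We assume it from now on.

For $t\gg0$, let $X=X_{t,\kappa}\subset Y_\kappa$ be the closure of
\[ F=\Big\{\sum_{\alpha\in V}z^\alpha=t\Big\}\subset\T:=M^*\otimes\C^*.\]
It is a smooth Calabi--Yau $d$-fold, transverse to the toric strata. The complement $D=X\setminus F$ is the union of divisors $D_p$, $p\in P$. We give $X$ the restriction $\omega$ of a toric K\"ahler form in the class $\sum\kappa_pD_p$.

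The \emph{connectedness condition} of \cite{GHHPS} serves to make each $D_p$ connected. Here this is automatic, since the open stratum of $D_p$ is cut out by the sum of the monomials at the vertices of a unimodular simplex of positive dimension. The \emph{condition on characteristic} asks that $\operatorname{char}\Bbbk$ divide neither the normalized volume of any simplex in the triangulation of $\Delta^*$ given by $\Sigma_\kappa$, nor the index of the subgroup of $M^*$ generated by $P$.

\subsection{Algebraic construction}\label{ss:Bintro}

Let $Y^*$ be the toric $\Bbbk$-variety of $\Sigma^*$, with anticanonical bundle $\cO(1)$ and homogeneous coordinate ring $\Bbbk[C\cap\Gamma]$. We abbreviate $z^{(1,m)}$ to $z^m$. The toric boundary $Z=\{z^0=0\}$ has homogeneous coordinate ring
\[ S=\Bbbk[C\cap\Gamma]/(z^0),\qquad\text{with basis }z^\gamma,\ \gamma\in\partial C\cap\Gamma.\]
Let $\Lambda=\Lambda_{\Bbbk,K}$ be the Novikov field of series $\sum c_jq^{\lambda_j}$ with $c_j\in\Bbbk$, $\lambda_j\in K$ and $\lambda_j\to\infty$. For $b\in\Lambda^P$ we set
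\[ X^*_b=\Big\{-z^0+\sum_{p\in P}b_pz^p=0\Big\}\subset Y^*_\Lambda.\]

\subsection{HMS: statement}\label{ss:statement}

Let $\cF(X,D,\kappa;\Lambda)$ be the relative Fukaya category of Perutz--Sheridan \cite[Section 1.4]{PS}. The superscript $\mathsf{bc}$ denotes the category of bounding cochains, and $\Perf$ the split-closed pre-triangulated envelope.

\begin{main}[{\cite[Theorem B]{GHHPS}}]\label{thm:main}
Assume that $\dim X\ge3$, that $\Sigma^*$ is smooth, and that the MPCS condition, the connectedness condition and the condition on characteristic hold. Then there is $b\in\Lambda^P$, with $\val(b_p)=\kappa_p$ for all $p$, such that:
\begin{enumerate}
\item there is a fully faithful $\Lambda$-linear $\Z$-graded $A_\infty$ functor
\[D^b_{dg}Coh(X^*_b)\hookrightarrow\Perf\cF(X,D,\kappa;\Lambda)^{\mathsf{bc}};\]
\item this functor is a quasi-equivalence if $\cF(X,D,\kappa;\Lambda)^{\mathsf{bc}}$ satisfies the hypotheses of \cite[Section 2.5]{SS}.
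\end{enumerate}
\end{main}

\begin{rmk}
From symplectic topology we quote exact Floer theory for compact Lagrangians \cite{Sei-book} and two basic properties of the relative Fukaya category, recalled in Section \ref{ss:rel}. Part (2) also uses automatic split-generation. All of these are inputs to \cite{GHHPS} as well. We use no case of mirror symmetry, and no result proved in \cite{GHHPS}.
\end{rmk}

\subsection{Overview of proof}\label{ss:overview}

In Section \ref{sec:setup} we construct Lagrangian spheres $L_i\subset F$, which will be mirror to $\cO(i)$. For $i<j$, the Floer complex $CF(L_i,L_j)$ lies in degree zero and has the same basis as $S_{j-i}$. We also construct, for each $\alpha\in V$, a connected family of Lagrangian tori, mirror to points on the corresponding component of $Z$. If a torus passes through a Floer generator, then that generator acts on it by a constant triangle, and hence non-trivially. This remains true when the torus is moved. We use this observation three times.
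\begin{enumerate}[label=(\alph*)]
\item It determines the products of the generators in $F$, which are those of $S$ (Section \ref{ss:ring}).
\item It lets us build the tori from the $L_i$, which forces the Koszul complexes on the $L_i$ to vanish (Section \ref{ss:koszul}). This is all we need to know about higher products.
\item Once $D_p$ is added to $F$, the tori of two adjacent components become isotopic. Two generators whose product vanishes in $F$ then act invertibly on a single torus, so their product becomes non-zero. Thus the deformation in the direction of $D_p$ is non-trivial (Section \ref{sec:Adef}).
\end{enumerate}
What remains is algebra. In Section \ref{sec:Bdef} we show that a deformation of $S$ with property (c) is the coordinate ring of a hypersurface in $Y^*$. In Section \ref{sec:proof} we recover the category from this ring, using (b).

\begin{rmk}[Relation to earlier work]
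Deforming from the complement of a divisor is Seidel's strategy \cite{Sei-quartic}, as developed in \cite{She-vers}. The idea of reading off a homogeneous coordinate ring from Floer products also goes back to Seidel (see \cite{Zas}), and Abouzaid carried it out for toric varieties \cite{Abo}. The $L_i$ are the spheres used in \cite{GHHPS}. Our construction of them adapts Abouzaid's tailoring, the adapted potentials of \cite{Zho,Han}, and Hanlon's mollified support functions \cite{Han}. Testing against torus fibres is the principle of family Floer theory \cite{KS}, and Lemma \ref{lem:move} is Fukaya's trick \cite{Fuk}.

Step (a) replaces the appeal to Gammage--Shende \cite{GS}. Step (b) and Lemma \ref{lem:quot} do the job of Polishchuk's reconstruction theorem \cite{Pol}, whose use in this setting was proposed by Perutz--Siebert (see \cite{BH}). Step (c) replaces the computation of symplectic cohomology. The localization in Section \ref{ss:loc} is in the style of \cite{Kap}, and Section \ref{ss:comm} is an elementary counterpart of the obstruction argument in \cite{GHHPS}.
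\end{rmk}

\section{Symplectic setup}\label{sec:setup}

\subsection{Floer theory in affine open subsets}\label{ss:affine}

Put $X_p=X\setminus\bigcup_{p'\ne p}D_{p'}$. On $F$, the form $\omega$ has an exhausting K\"ahler potential with logarithmic poles of weight $\kappa_p$ along $D_p$. Adding $\log|z^\xi|$, for $\xi\in M_\R$, changes these weights by a linear function of $p$. As $\kappa$ is ample, we can make the weight of one chosen $D_p$ vanish while the others stay positive. So $\omega$ also has an exhausting potential on $X_p$.

Let $U$ be $F$ or $X_p$, let $h$ be its potential, and put $\lambda=-d^ch$. Call a compactly supported one-form $\eta$ on $U$ \emph{admissible} if $\omega+d\eta$ tames the complex structure. Admissible forms make up a convex set, and one which is admissible on $F$ is admissible on $X_p$. Moser's argument gives compactly supported diffeomorphisms $f_\eta$, depending smoothly on $\eta$, such that $f_\eta^*\lambda-\lambda-\eta$ is exact. In particular:
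\begin{equation}\label{eq:moser}
\text{if $T_\tau$ is Lagrangian for $\omega+d\eta_\tau$, then $f_{\eta_\tau}(T_\tau)$ is a Lagrangian isotopy for $\omega$.}
\end{equation}

\begin{lem}\label{lem:max}
Let $\psi$ be strictly plurisubharmonic on $U$, and $N\subset U$ compact. There are an admissible $\eta$ and a constant $c>0$ with $\lambda+\eta=-c\,d^c\psi$ on $N$.
\end{lem}
\begin{proof}
Take $a>\max_Nh+1$, and $c$ so small that $|c\psi|<1/2$ on $\{h\le a+2\}$. On this set, replace $h$ by a regularized maximum of $h$ and $c\psi+a$.
\end{proof}

Floer theory in $U$ is defined over $\Bbbk$ for any collection of closed Lagrangian branes which are exact for a common primitive of $\omega$. We use tame almost complex structures which are standard outside a compact set, so that the maximum principle applies to $h$. Call a Lagrangian torus $T\subset U$ \emph{good} if $H^1(U;\R)\to H^1(T;\R)$ is onto. A good torus is exact for some primitive, and a sphere is exact for all of them.

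\begin{lem}\label{lem:move}
Let $L,L'\subset U$ be Lagrangian spheres, $s\in HF(L,L')$, and $T_\tau$ a Lagrangian isotopy of good tori. If composition with $s$ is an isomorphism $HF(L',T_\tau)\to HF(L,T_\tau)$ for one $\tau$, then it is so for all $\tau$.
\end{lem}
\begin{proof}
It is enough to work near a given $\tau_0$. After Hamiltonian isotopies, $L$, $L'$ and $T_{\tau_0}$ are pairwise transverse and have no common point. For $\tau$ near $\tau_0$ there is then a path of compactly supported diffeomorphisms, $C^1$-close to the identity, which preserve $L$ and $L'$ and carry $T_{\tau_0}$ to $T_\tau$. They push a regular choice of almost complex structures forward to a path of regular tame ones, and identify all the moduli spaces.
\end{proof}

\begin{lem}\label{lem:const}
Let $L,L'\subset U$ be transverse graded Lagrangian spheres, and $s\in L\cap L'$. Let $T$ be a good graded torus which meets each of $L$ and $L'$ transversely, and only at $s$. Suppose that $s$ has degree zero in $CF(L,L')$, $CF(L',T)$ and $CF(L,T)$. Then $s\in CF(L,L')$ acts by $\pm1$ as a map $CF(L',T)\to CF(L,T)$.
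\end{lem}
\begin{proof}
By exactness, all triangles with three corners at $s$ have the same area as the constant one. So they are constant. The linearized operator at the constant triangle has index zero. An element of its kernel is a triangle in $T_sU$ with linear Lagrangian boundary conditions, so it has zero area and vanishes. Hence the constant triangle is regular.
\end{proof}

\subsection{A linear model}\label{ss:model}

We use coordinates $(x,\theta)\in M^*_\R\times M^*_\R/M^*$ on $\T$, in which
\[ z^\alpha/t=t^{-\ell_\alpha(x)}e^{2\pi i\langle\alpha,\theta\rangle}.\]
All $C^k$-norms refer to the flat metric in the coordinates $\log z$.

Since $\Delta^*$ is simple, there is $c_0>0$ such that $\{\alpha:\ell_\alpha(x)\le c_0\}$ is a cone of $\Sigma^*$ whenever all $\ell_\alpha(x)\ge-c_0$. For small $\eps\in(0,c_0)$, put
\[ \psi(x)=\eps\sum_{\alpha\in V}e^{-\ell_\alpha(x)/\eps},\qquad u(x)=-d\psi_x=\sum_{\alpha\in V}e^{-\ell_\alpha(x)/\eps}\alpha.\]
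The function $\psi$ is strictly convex, $u:M^*_\R\to M_\R$ is a diffeomorphism, and $-d^c\psi$ is a positive multiple of $\langle u,d\theta\rangle$.

Let $\phi_\alpha\ge0$ be the function on $M_\R$ which is linear on the cones of $\Sigma^*$ and satisfies $\phi_\alpha(\beta)=\delta_{\alpha\beta}$ for $\beta\in V$. For $x\in\Delta^*$, the terms of $u(x)$ with $\ell_\alpha(x)\le c_0$ lie in one cone, and the other terms are $O(e^{-c_0/\eps})$. As $e^{-1}>1/3$, we may fix $\eps$ so small that
\begin{equation}\label{eq:adapted}
x\in\Delta^*\text{ and }\ell_\alpha(x)\le\eps\quad\Longrightarrow\quad\phi_\alpha(u(x))>1/3.
\end{equation}
We also require that all $\phi_\alpha(u(0))<1/3$, and that each codimension-two face of $\Delta^*$ contain a point where all but two of the $\ell_\alpha$ exceed $\eps$.

Choose a smooth non-increasing function $\rho$, equal to $1$ on $(-\infty,\eps/3]$ and to $0$ on $[2\eps/3,\infty)$. Define
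\[ a_\alpha(x)=\rho(\ell_\alpha(x))\,t^{-\ell_\alpha(x)},\qquad B=\Big\{\sum a_\alpha=1\Big\},\qquad v=\sum a_\alpha\,\alpha\in M_\R.\]
The function $\sum a_\alpha$ increases strictly along rays wherever it is non-zero. So $B\subset\Delta^*$ is a smooth sphere around $0$. By \eqref{eq:adapted}, $u(B)$ encloses the region where all $\phi_\alpha\le1/3$.

On $B$, the length of $v$ is bounded below, since the $\alpha$ with $a_\alpha\ne0$ belong to a basis. Moreover $d\sum a_\alpha=-(\log t)(v+O(t^{-\eps/3}))$. As $\psi$ has positive definite Hessian, it follows that for large $t$ the vector $v$ is transverse to $u(B)$ and points outwards.

Consider the compact set
\[ \LL=\{(x,\theta):x\in B,\text{ and }\langle\alpha,\theta\rangle\in\Z\text{ whenever }\ell_\alpha(x)<\eps\}.\]
Write $\{y\}$ for $y$ minus the nearest integer. Let $\cN$ be a small neighbourhood of $\LL$ in
\[ \Big\{(x,\theta):x\in B,\ \sum a_\alpha(x)\{\langle\alpha,\theta\rangle\}=0\Big\}.\]
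Locally, the second equation prescribes $\langle v,\theta\rangle$ as a function of $x$. Therefore, on the cover where $\theta\in M^*_\R$, restricting the covector $\theta$ to the tangent spaces of $u(B)$ defines a local diffeomorphism from $\cN$ to $T^*B$. It takes $\langle\theta,du\rangle$ to the canonical one-form. Thus $\cN$ is symplectic, and $\cN\to B$ is locally a cotangent bundle.

\begin{prop}\label{prop:model}
For large $t$ there is an embedding $g:F\to\T$ whose image contains $\cN$, and which is $O(t^{-\eps/3})$-close to the inclusion in $C^1$. There is also an admissible $\eta$ such that $\lambda+\eta$ is a positive multiple of $g^*\langle u,d\theta\rangle$ at all points of $F$ lying over a fixed neighbourhood of $\Delta^*$.
\end{prop}
\begin{proof}
Let $W=\sum z^\alpha/t-1$. Let $\chi(x)$ be a cutoff function, equal to $1$ near $\Delta^*$ and supported where all $\ell_\alpha\ge-c_0$. Put
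\[ W'=W-\chi\sum(1-\rho(\ell_\alpha))\,z^\alpha/t.\]
Then $W'-W$ is $O(t^{-\eps/3})$ in $C^2$. Work over the support of $\chi$, where $|W|\le1/2$. There the quantity $\mu=\sum|z^\alpha|/t$ is at least $1/2$. The exponents with $\ell_\alpha\le c_0$ are linearly independent, and the remaining terms are $O(t^{-c_0})$. So $|dW|\ge\mathrm{const}\cdot\mu$, while $|\nabla^2W|\le\mathrm{const}\cdot\mu$. Hence the normal flow along the hypersurfaces $\{W+\tau(W'-W)=0\}$ carries $F$ to $\{W'=0\}$, and is $O(t^{-\eps/3})$ in $C^1$.

Near $\LL$ we have $W'=\sum a_\alpha e^{2\pi i\langle\alpha,\theta\rangle}-1$. Along $\LL$, this has the same $1$-jet as
\[ W''=\sum a_\alpha\big(1+2\pi i\{\langle\alpha,\theta\rangle\}\big)-1,\]
which defines $\cN$. Replacing $W'$ by $W''$ within distance $r$ of $\LL$, with a cutoff of gradient $O(1/r)$, is a change of size $O(r)$ in $C^1$. For small $r$, and after shrinking $\cN$, we obtain $g$.

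Apply Lemma \ref{lem:max} to $\psi$, with $N$ the part of $F$ over a compact neighbourhood of the support of $\chi$. Add $c\,(d^c\psi-g^*d^c\psi)$ to the resulting one-form. Over this neighbourhood, the K\"ahler metric of $\psi$ is equivalent to a multiple of the flat metric, uniformly in $t$. So the new form is still admissible for large $t$.
\end{proof}

From now on we regard $\cN$ as an open subset of $F$, via $f_\eta\circ g^{-1}$. We grade Lagrangians using the volume form $\Omega=d\log z_1\wedge\dots\wedge d\log z_n/dW$, which extends to $X$ without zeros. Along $\LL$, the fibres of $\cN\to B$ have tangent spaces $\{0\}\times v^\perp$, and $dW=\sum a_\alpha\,d\log z^\alpha+O(t^{-\eps/3})$. So before we apply $f_\eta$, the squared phase of $\Omega$ on these spaces is almost constant, and it lifts to $\R$. The lift persists along the Moser isotopy.

We grade the fibres by this lift. We grade each Lagrangian section of $\cN\to B$ so that its Floer complex with a fibre lies in degree zero. As in a cotangent bundle, a transverse intersection of two sections then has degree equal to the Morse index of the difference of their local generating functions.

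\subsection{Spheres and tori}\label{ss:lag}

The convex set
\[ B_\alpha=\{x\in\Delta^*_\alpha:\ell_\beta(x)\ge\eps\text{ for all }\beta\ne\alpha\}\]
is contained in $B$. The fibre of $\cN$ over $x\in B_\alpha$ is the torus
\[T_\alpha(x)=\{x\}\times\{\langle\alpha,\theta\rangle\in\Z\}.\]
It is good, and its fundamental group is $\alpha^\perp\subset M^*$. The ray through $\alpha$ meets $u(B)$, and by \eqref{eq:adapted} it does so in $u(B_\alpha)$. The torus over such a point is exact for $\lambda$. We denote it by $T_\alpha$, and fix a spin structure on it.

Let $H$ be a mollification, at a small scale, of the concave function $\min_{y\in\Delta^*}\langle u,y\rangle=-\sum\phi_\alpha(u)$. Then $H$ is concave, $dH$ takes values in $\Delta^*$, and
\begin{equation}\label{eq:H}
dH(u)\in\Delta^*_\alpha\quad\text{whenever }\phi_\alpha(u)\ge\delta,
\end{equation}
where $\delta>0$ is as small as we like. For $i\in\Z$, define
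\[ L_i=\{(x,\pm i\,dH(u(x))):x\in B\}.\]
By \eqref{eq:adapted} and \eqref{eq:H}, this is a Lagrangian sphere contained in $\LL$. We fix the sign so that, for $i<j$, local minima of $-H$ plus a linear function give generators of $CF(L_i,L_j)$ of degree $0$ rather than $d$.

In the cover where $\theta\in M^*_\R$, the lifts of the $L_i$ are the spheres $\tilde L_{(i,m)}=\{\theta=\pm(i\,dH-m)\}$, indexed by $\Gamma$. A generator of $CF(L_i,L_j)$ has \emph{weight} $\gamma\in\Gamma$ if it lifts to one between $\tilde L_a$ and $\tilde L_{a+\gamma}$. Floer theory in $F$ respects weights.

\begin{prop}\label{prop:gens}
Let $i<j$. There is a small Hamiltonian perturbation of $L_j$, still a section of $\cN$, which is transverse to $L_i$ and has the following property. There is one intersection point $s_{i,\gamma}$ of weight $\gamma$ for each $\gamma\in\partial C\cap\Gamma$ with $|\gamma|=j-i$, there are no others, and all have degree zero.

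For each such $\gamma$ we may choose any $\alpha$ with $\ell_\alpha(\gamma)=0$, and require $s_{i,\gamma}$ to lie over $B_\alpha$.
\end{prop}
\begin{proof}
Write $\gamma=(k,m)$ and $y=m/k$. Consider the convex function $G(u)=\langle u,y\rangle-H(u)$, and its set of minima $Q=\{dH=y\}$. The unperturbed intersection points of weight $\gamma$ are given by $Q\cap u(B)$. Since $dH\in\partial\Delta^*$ on $u(B)$, there are none unless $y\in\partial\Delta^*$. Assume this, and let $\sigma=\{\alpha:\ell_\alpha(y)=0\}$. Near the intersection, $L_j$ differs from $L_i$ by the graph of the differential of $kG|_{u(B)}$.

We have $dG(\alpha)\le\ell_\alpha(y)$, with equality where $\phi_\alpha\ge\delta$. So $G$ does not increase if we lower the coordinates of $u$, in a cone containing it, until all are at most $\delta$. Hence $Q$ contains a point $u_0$ with all $\phi_\alpha(u_0)\le\delta$. The same inequality shows that $Q$ contains the ray $u_0+\R_{\ge0}\alpha$ for each $\alpha\in\sigma$. For small $\delta$, independent of $\gamma$, \eqref{eq:adapted} shows that this ray crosses $u(B)$ in $u(B_\alpha)$. On the other hand, \eqref{eq:H} gives
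\begin{equation}\label{eq:Q}
\phi_\beta<\delta\text{ on }Q,\qquad\text{for all }\beta\notin\sigma.
\end{equation}

Next we show that $G|_{u(B)}$ is convex in suitable coordinates near $Q\cap u(B)$. Extend $v$ to the exterior of $u(B)$ as $\sum\tilde a_\alpha\,\alpha$, where $(\tilde a_\alpha)$ is a partition of unity subordinate to the sets $\{\phi_\alpha>\delta\}$. By \eqref{eq:Q}, only the terms with $\alpha\in\sigma$ occur near $Q$. So $dG(v)=0$ near $Q$, and the flow of $v$ preserves $Q$.

Let $\nu$ be a linear function equal to $1$ on each $\alpha\in\sigma$. By \eqref{eq:Q}, it is proper and bounded below on $Q$. Along the flow in $Q$ it increases at unit speed. Since $v$ points outwards along $u(B)$, the flow therefore identifies $Q\cap u(B)$ with $Q\cap\Pi$, where $\Pi$ is a distant level set of $\nu$. It also identifies neighbourhoods of these sets in $u(B)$ and $\Pi$, and this identification preserves $G$.

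Now $G|_\Pi$ is convex, with compact set of minima $Q\cap\Pi$. Pick any point of this set. Add a small multiple of the squared distance to that point, cut off outside a convex neighbourhood of $Q\cap\Pi$. The result has exactly one critical point, a non-degenerate minimum at the chosen point. We do this for all $\gamma$ at once, as the sets $Q\cap u(B)$ are disjoint.
\end{proof}

\subsection{Relative Fukaya category}\label{ss:rel}

Let $\mathsf N\subset\R^P$ be a rational polyhedral cone of effective semiample divisors, with $\kappa$ in its interior. Let $\NE\subset\Z^P$ be the dual monoid, and $R=\Bbbk[[\NE]]$, with maximal ideal $\fm$. Write $\be_p$ for the standard basis of $\Z^P$, put $r_p=r^{\be_p}$, and define $\partial:\Z^P\to M^*$ by $\partial\be_p=p$. We need the following facts.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} There is a curved filtered $A_\infty$ category over $R$, whose objects are closed exact Lagrangian branes in a Liouville domain $F_0\subset F$. A disc whose intersection numbers with the $D_p$ form the vector $\bn$ is counted with the factor $r^\bn$. Modulo $\fm$, this is the exact Fukaya category. Its base change along $r^\bn\mapsto q^{\kappa(\bn)}$ is $\cF(X,D,\kappa;\Lambda)$. Up to quasi-equivalence, $\cF(X,D,\kappa;\Lambda)^{\mathsf{bc}}$ is independent of $\mathsf N$, $F_0$ and the Floer data \cite[Sections 1.2--1.4]{PS}.
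\item\label{R2} For a nice cone $\mathsf N$, the coefficient of $r_p$ in the $A_\infty$ structure is a Hochschild cocycle of the exact Fukaya category. It is cohomologous to the count of polygons in $X_p$ having intersection number one with $D_p$, for perturbation data which are trivial outside $F_0$. See \cite[Section 4.4 and Assumption 5.2]{She-vers} and \cite[Section 9.4]{PS}.
\end{enumerate}
The form $\Omega$ gives a $\Z$-grading, with $R$ in degree zero. We take $F_0$ large enough to contain $\cN$. For $\mathsf N$ we take the effective divisors whose classes lie in a small rational polyhedral cone of ample classes of $Y_\kappa$ around $[\kappa]$. This cone is nice in the terminology of \cite[Section 3]{She-vers}. We record the two consequences that we use.

\begin{lem}\label{lem:nice}
If $\bn\in\NE$ and $\partial\bn=p$, then $\bn-\be_p\in\NE$. Moreover, $\be_p$ is not a sum of two non-zero elements of $\NE$.
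\end{lem}
\begin{proof}
As in Section \ref{ss:affine}, each $\kappa'\in\mathsf N$ is linearly equivalent to some $\kappa''\in\mathsf N$ with $\kappa''_p=0$. Then $\kappa'(\bn-\be_p)=\kappa''(\bn-\be_p)=\kappa''(\bn)\ge0$. These $\kappa''$ span the hyperplane $\{\kappa''_p=0\}$, and they vanish on both summands in any decomposition of $\be_p$. So the summands are non-negative multiples of $\be_p$.
\end{proof}

In particular, the monomials other than $1$ and $r_p$ span an ideal $\fj_p$, and $R/\fj_p=\Bbbk[r_p]/r_p^2$.

Let $\cA_R$ be the full subcategory with objects $L_i$. As Floer data we use the perturbations of Proposition \ref{prop:gens} for $i<j$, their reverses for $i>j$, and a Morse function with two critical points for $i=j$. All morphisms then lie in degrees $0$ and $d\ge3$, so $\mu^0=\mu^1=0$. The unit of $\cA_R/\fm$ lifts to an idempotent, which is a cohomological unit.

For $i<j$, the module $A_{ij}=hom(L_i,L_j)$ is free on the $s_{i,\gamma}$ and lies in degree zero. Higher products of such morphisms vanish for degree reasons. Putting $A_{ii}=R$, and $A_{ij}=0$ for $i>j$, we get an ordinary $R$-linear category $A$ with objects $\Z$. We often drop $i$ from $s_{i,\gamma}$. A meridian of $D_p$ has class $\pm p$ in $H_1(\T)=M^*$, so products have the form
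\begin{equation}\label{eq:weights}
s_{\gamma'}s_\gamma=\sum_{\bn\in\NE}c_\bn\,r^\bn\,s_{\gamma+\gamma'\pm\partial\bn},\qquad c_\bn\in\Bbbk.
\end{equation}
The sign is universal, and Proposition \ref{prop:nontriv} will show that it is $+$.

\section{Homological mirror symmetry at large radius}\label{sec:large}

In this section we work modulo $\fm$, in the exact Fukaya category of $F$.

\subsection{The homogeneous coordinate ring}\label{ss:ring}

Fix $\gamma_\alpha\in\Gamma_\alpha\cap C$ with $|\gamma_\alpha|=1$. The open orbit in the component of $Z$ indexed by $\alpha$ is $\Spec\Bbbk[\alpha^\perp]$. Local systems on $T_\alpha$ are $\Bbbk[\alpha^\perp]$-modules. For such a module $E$, the complex $CF(L_i,(T_\alpha,E))$ is a copy of $E$ in degree zero.

\begin{prop}\label{prop:ring}
After rescaling the generators, $s_{i,\gamma}\mapsto z^\gamma$ defines isomorphisms $A_{ij}/\fm\cong S_{j-i}$ which respect products. After twisting local systems on $T_\alpha$ by a fixed character, an element $f\in S_{j-i}$ acts on $(T_\alpha,E)$ through the function $f/(z^{\gamma_\alpha})^{j-i}$ on $\Spec\Bbbk[\alpha^\perp]$.
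\end{prop}
\begin{proof}
The sphere $\tilde L_a$ meets exactly one lift of $T_\alpha$, namely the plane $\langle\alpha,\theta\rangle=\mp\ell_\alpha(a)$. So a triangle with a corner at $s_{i,\gamma}$ and the opposite side on $T_\alpha$ can exist only if $\gamma\in\Gamma_\alpha$. The homotopy class of that side is then determined by $\gamma$. With suitable base paths, $s_{i,\gamma}$ therefore acts by $c_\alpha(i,\gamma)\,z^{\gamma-|\gamma|\gamma_\alpha}$ for some $c_\alpha(i,\gamma)\in\Bbbk$.

We claim that $c_\alpha(i,\gamma)\ne0$ for $\gamma\in\Gamma_\alpha\cap C$. The weight $\gamma$ part of $HF(L_i,L_j)$ is one-dimensional, so we may check this with any perturbation. Use Proposition \ref{prop:gens} to place $s_{i,\gamma}$ over a point $x\in B_\alpha$. By Lemma \ref{lem:const}, it acts invertibly on $T_\alpha(x)$. By Lemma \ref{lem:move} and the convexity of $B_\alpha$, it acts invertibly on $T_\alpha$.

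It remains to normalize the constants. For $\sigma\in\Sigma^*$, let $G_\sigma$ be the group of functions $c:\Z\times\Gamma_\sigma\to\Bbbk^*$ satisfying
\[c(i,\gamma+\gamma')=c(i,\gamma)\,c(i+|\gamma|,\gamma').\]
These are the functors to $\Bbbk^*$ from a connected groupoid with automorphism group $\sigma^\perp\subset M^*$. As $\Sigma^*$ is smooth, restriction gives an exact sequence
\[ 1\to(\Bbbk^*)^\sigma\to G_\emptyset\to G_\sigma\to1,\]
in which the first map sends $(y_\alpha)$ to $\prod y_\alpha^{\ell_\alpha(\gamma)}$.

Regard this as a sequence of coefficient systems on the triangulated $d$-sphere defined by $\Sigma^*$. The middle system is constant, so its $H^1$ vanishes. The first is a sum over $\alpha\in V$ of systems computing the compactly supported cohomology of the open star of $\alpha$. So its $H^2$ vanishes, because $d\ge3$. Hence $H^1(G_\bullet)=0$.

By associativity, the ratio $c_\alpha/c_\beta$ satisfies the identity above on $\Gamma_{\{\alpha,\beta\}}\cap C$. It extends uniquely to an element of $G_{\{\alpha,\beta\}}$, and these elements form a $1$-cocycle. We can thus multiply each $c_\alpha$ by an element of $G_\alpha$ so that the $c_\alpha$ agree on overlaps. This amounts to rescaling the generators of the $CF(L_i,T_\alpha)$ and twisting by a character. Rescaling the $s_{i,\gamma}$, we now make every $c_\alpha$ equal to $1$.

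If $\gamma$ and $\gamma'$ lie in a common $\Gamma_\alpha$, associativity gives $s_{\gamma'}s_\gamma=s_{\gamma+\gamma'}$. Otherwise $\gamma+\gamma'$ is interior to $C$, and the product vanishes because there is no generator of that weight.
\end{proof}

\subsection{Koszul complexes}\label{ss:koszul}

Let $\Kos(i)$ be the Koszul complex of the monomial basis of $S_1$, with last term $L_i$. By Proposition \ref{prop:ring}, it is a twisted complex in $\cA_R/\fm$.

\begin{prop}\label{prop:koszul}
Each $\Kos(i)$ is quasi-isomorphic to zero.
\end{prop}
\begin{proof}
We may assume that $\Bbbk$ is algebraically closed. By Bertini's theorem, general $f_1,\dots,f_d\in S_1$ cut out $\deg Z$ reduced points of $Z$, all in open orbits. Each such point $y$ gives an object $T_y$, consisting of some $T_\alpha$ with a rank one local system. Distinct $T_y$ are orthogonal, because either the tori are disjoint or the local systems differ. Let $E_i$ be the Koszul complex of $f_1,\dots,f_d$, with last term $L_i$ in degree zero. We will show that $E_i\cong\bigoplus_yT_y$.

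\emph{Step 1: $\Hom^*(L_j,E_i)$ has dimension $\deg Z$.} The complex $hom(L_j,E_i)$ is built from two rows. They consist of the groups $HF^0(L_j,L_l)=S_{l-j}$ and, by Poincar\'e duality, $HF^d(L_j,L_l)=S_{j-l}^\vee$. The ring $S$ is Cohen--Macaulay, being a hypersurface in a normal toric ring. So $f_1,\dots,f_d$ is a regular sequence.

The first row is a graded piece of its Koszul complex, and has cohomology only at the term $L_i$. The second row is the dual of such a piece, and has cohomology only at the term $L_{i-d}$. Both contributions have total degree zero, so the dimension equals the Euler characteristic. Since $\chi(HF(L_j,L_l))=\chi(Z,\cO(l-j))$, this is $\deg Z$.

\emph{Step 2: each $T_y$ is a summand of $E_i$.} By Proposition \ref{prop:ring}, $hom(E_i,(T_\alpha,E))$ is the Koszul cochain complex of the module $E$ with respect to $f_1,\dots,f_d$. In particular, $\Hom^*(E_i,T_y)=\bigwedge^*\Bbbk^d$.

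The $f_l$ are local coordinates at $y$. The module $\cO_y/(f_1,\dots,f_l^2,\dots,f_d)$ is an extension of the residue field by itself. Floer cochains with coefficients in this local system form an extension of the Yoneda module of $T_y$ by itself, and so define a class $\xi_l\in HF^1(T_y,T_y)$. Composition with $\xi_l$ is the connecting homomorphism of Koszul complexes. Up to sign, it is the exterior product with the $l$th basis vector.

So if $e$ generates $\Hom^0(E_i,T_y)$, then $\xi_1\cdots\xi_d\,e\ne0$. The pairing
\[\Hom^d(E_i,T_y)\otimes\Hom^0(T_y,E_i)\to HF^d(T_y,T_y)\cong\Bbbk\]
is perfect, by Poincar\'e duality and the five lemma. Hence there is $e':T_y\to E_i$ such that $ee'$ is non-zero in $HF^0(T_y,T_y)=\Bbbk$.

\emph{Step 3.} By orthogonality, $E_i\cong E'\oplus\bigoplus_yT_y$ in the split closure. Each $HF(L_j,T_y)$ has rank one, so Step 1 gives $\Hom^*(L_j,E')=0$ for all $j$. As $E'$ is split-generated by the $L_j$, it is zero.

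Finally, extend $f_1,\dots,f_d$ to a basis of $S_1$. This exhibits $\Kos(i)$ as an iterated cone of the objects $E_j$, and hence of the $T_y$. But $hom(\Kos(i),T_y)$ is acyclic, because some element of $S_1$ is non-zero at $y$. So $\Kos(i)$ is orthogonal to itself.
\end{proof}

\section{Deforming the \texorpdfstring{$A$}{A}-side}\label{sec:Adef}

Fix $p\in P$, and distinct $\alpha,\beta\in V$ with $\langle\alpha,p\rangle=\langle\beta,p\rangle=-1$.

\begin{lem}\label{lem:isotopy}
The tori $T_\alpha(x)$, for $x\in B_\alpha$, and $T_\beta(x')$, for $x'\in B_\beta$, are good in $X_p$ and Lagrangian isotopic there.
\end{lem}
\begin{proof}
The union of $\T$ with the open orbit of the toric divisor of $p$ is $\C\times\T_p$. Here $\T_p=\Spec\C[p^\perp]$, and $\C$ has coordinate $w=tz^{-\alpha}$. The equation of $X_p$ is
\begin{equation}\label{eq:Xp}
w=1+z^{\beta-\alpha}+\sum_{\nu\in V\setminus\{\alpha,\beta\}}z^{\nu-\alpha}.
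\end{equation}
Let $x\in\Delta^*_\alpha$ satisfy $\ell_\nu(x)\ge\eps$ for all $\nu\ne\alpha,\beta$. Consider the compact torus in $\T_p$ on which $|z^\mu|=t^{-\langle\mu,x\rangle}$ for all $\mu\in p^\perp$. Over a point of it, $z^{\beta-\alpha}$ is independent of $w$ and has modulus at most $1$. Each $z^{\nu-\alpha}$ is a monomial in $w$, of modulus $t^{-\ell_\nu(x)}|w|^{1+\langle\nu,p\rangle}$. By Rouch\'e's theorem, \eqref{eq:Xp} has exactly one solution with $|w|<3$, and it is simple. These solutions form a torus $T'(x)\subset X_p$, near which $X_p\to\T_p$ is a local biholomorphism. The map $T'(x)\to\T_p$ is a homotopy equivalence, so $H^1(X_p)\to H^1(T'(x))$ is onto.

The same construction works with $\alpha$ and $\beta$ exchanged. The two agree when $\ell_\alpha(x)=\ell_\beta(x)=0$, since then $|z^{\beta-\alpha}|=1$. By our choice of $\eps$, we get a family $T'(x)$ over a path from $B_\alpha$ to $B_\beta$.

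These tori are Lagrangian for the potential $\psi_0=\sum_l(\log|y_l|)^2$, where $y_l$ are coordinates on $\T_p$. This function is plurisubharmonic on $X_p$, and strictly so on a neighbourhood of the tori. Let $\chi$ be a cutoff function which vanishes near the tori and equals $1$ outside a compact subset of this neighbourhood. Adding a small multiple of $\chi h$ to $\psi_0$ makes it strictly plurisubharmonic everywhere. By Lemma \ref{lem:max}, there is an admissible $\eta'$ such that the whole family is Lagrangian for $\omega+d\eta'$.

It remains to treat the ends of the path. For $x\in B_\alpha$, \eqref{eq:Xp} reads $w=1+O(t^{-\eps})$. So $T'(x)$ and $g^{-1}(T_\alpha(x))$ are $O(t^{-\eps/3})$-close in $C^1$. Move the second to the first by an equally small ambient isotopy, and push forward the form $\omega+d\eta$ of Proposition \ref{prop:model}. That form tames the complex structure uniformly in $t$, so this gives a path of admissible one-forms. Then interpolate linearly to $\eta'$, keeping $T'(x)$ fixed. Do the same at the other end, and apply \eqref{eq:moser}.
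\end{proof}

\begin{prop}\label{prop:nontriv}
The sign in \eqref{eq:weights} is $+$. For each $p\in P$, the first-order deformation $A/\fj_p$ of $A/\fm$ is non-trivial.
\end{prop}
\begin{proof}
Choose $\gamma,\gamma'\in\Gamma$ with
\[ (\ell_\alpha,\ell_\beta)(\gamma)=(0,1),\qquad(\ell_\alpha,\ell_\beta)(\gamma')=(1,0),\]
and with all other $\ell_\nu$ positive on both. They exist because $\{\alpha,\beta\}$ is a smooth cone: take any solutions of the equations, and add a large multiple of an interior point of the corresponding face of $C$. Let $s_\gamma$ and $s_{\gamma'}$ be composable generators of these weights. They lie over points $x\in B_\alpha$ and $x'\in B_\beta$.

Now work in $X_p$, with the same Floer data. The complexes $CF(L_i,L_j)$ with $i<j$ have the same generators as before, and zero differential. By Lemma \ref{lem:const}, $s_\gamma$ acts invertibly on $T_\alpha(x)$, and $s_{\gamma'}$ acts invertibly on $T_\beta(x')$. By Lemmas \ref{lem:move} and \ref{lem:isotopy}, $s_{\gamma'}$ also acts invertibly on $T_\alpha(x)$. Therefore
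\begin{equation}\label{eq:nonzero}
s_{\gamma'}s_\gamma\ne0\quad\text{in }X_p.
\end{equation}

We have also found that some triangle has a corner at $s_{\gamma'}$ and the opposite side on $T_\alpha(x)$. Let $k\ge0$ be its intersection number with $D_p$. Lifting its boundary as in Proposition \ref{prop:ring} gives $\ell_\alpha(\gamma'\pm kp)=0$, with the sign of \eqref{eq:weights}. This says that $1\mp k=0$, so the sign is $+$.

A triangle contributing to \eqref{eq:nonzero}, with intersection number $k$, has output of weight $\gamma+\gamma'+kp$. This weight is interior to $C$ for $k=0$, and outside $C$ for $k\ge2$. So the count of triangles with $k=1$, which is the coefficient of $s_{\gamma+\gamma'+p}$, is non-zero in $\Bbbk$.

A Hochschild coboundary changes this count by the coefficient of $s_{\gamma+\gamma'+p}$ in
\[ \zeta(s_{\gamma'})\,s_\gamma+s_{\gamma'}\,\zeta(s_\gamma)-\zeta(s_{\gamma'}s_\gamma),\]
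where $\zeta$ is a linear map and the products are those of $S$. That coefficient is zero, because $\gamma+p$ and $\gamma'+p$ lie outside $C$, and $s_{\gamma'}s_\gamma=0$ in $S$. By \ref{R2}, the coefficient of $r_p\,s_{\gamma+\gamma'+p}$ in $s_{\gamma'}s_\gamma$ is therefore non-zero in $A$. No change of basis $1+r_p\zeta$ can remove it.
\end{proof}

\section{Deforming the \texorpdfstring{$B$}{B}-side}\label{sec:Bdef}

Give $s_{(k,m)}$ the $M^*$-weight $m$, and $r^\bn$ the $M^*$-weight $-\partial\bn$. In this section `weight' means $M^*$-weight. Products in $A$ are homogeneous. Let $R_0\subset R$ be the weight zero part, with maximal ideal $\fm_0$. By Lemma \ref{lem:nice}, the weight $-p$ part of $R$ is $r_pR_0$.

\begin{prop}\label{prop:B}
There are $\Psi_p\in r_pR_0^\times$, and isomorphisms of $A_{ij}$ with the degree $j-i$ part of
\[ S_R=R[C\cap\Gamma]\Big/\Big(-z^0+\sum_{p\in P}\Psi_pz^p\Big),\]
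which respect products and reduce to those of Proposition \ref{prop:ring} modulo $\fm$.
\end{prop}

We first localize $A$ to a sheaf of algebras on $Z$. We then prove the proposition assuming that this sheaf is commutative, and finally show that it is.

\subsection{Localization}\label{ss:loc}

Let $R'$ be an Artinian quotient of $R$ by a homogeneous ideal. For a non-zero cone $\sigma$, let $Z_\sigma\subset Z$ be the corresponding affine chart. Let $A_\sigma$ be obtained from $A\otimes R'$ by inverting all $s_{i,\gamma}$ with $\gamma\in\Gamma_\sigma\cap C$. Invertibility lifts through nilpotent ideals, so it is enough to invert the morphisms $s=s_{i,\gamma}$, $i\in\Z$, for one $\gamma$ interior to this face of $C$.

Modulo $\fm$, the family $s$ is central. For any morphism $a$, we can thus write $sa=a's+a''$, where $a''$ lies one step deeper than $a$ in the $\fm$-adic filtration. Similarly, if $as=0$, then $sa$ lies one step deeper than $a$. Iterating gives the Ore conditions: for large $k$, the morphism $s^ka$ has the form $a's$, and it vanishes if $as=0$. Therefore
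\[ \Hom_{A_\sigma}(i,j)=\varinjlim_k\,A_{i,\,j+k|\gamma|}\otimes R'.\]
This module is flat over $R'$, and reduces modulo $\fm$ to $H^0(Z_\sigma,\cO(j-i))$.

Put $\cO_\sigma(R')=\Hom_{A_\sigma}(0,0)$. It is a graded flat deformation of the coordinate ring of $Z_\sigma$, possibly non-commutative. All objects of $A_\sigma$ are isomorphic, so $\Hom_{A_\sigma}(0,j)$ is a free module of rank one over it. These constructions are compatible with passing to faces of $\sigma$ and to quotients of $R'$.

\subsection{Commutative deformations}

\begin{lem}\label{lem:commdef}
Suppose that every $\cO_\sigma(R')$ is commutative. Then there are $\Psi_p\in R'$ of weight $-p$ such that these rings are the charts of $\{z^0=\sum\Psi_pz^p\}\subset Y^*_{R'}$, and $A\otimes R'$ is given by the homogeneous coordinate ring of this hypersurface. The identifications are the identity modulo $\fm$, and can be chosen compatibly as $R'$ runs through the rings $R/\fm^k$.
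\end{lem}
\begin{proof}
The charts glue to a flat, torus-equivariant deformation $Z'$ of $Z$. The modules $\Hom_{A_\sigma}(0,j)$ glue to line bundles $\cO'(j)$ deforming $\cO(j)$. Recall that $H^1(Z,\cO(k))=0$ for all $k$. So for $i\le j$, the natural map $A_{ij}\otimes R'\to\Hom(\cO'(i),\cO'(j))$ is a map of free modules which is an isomorphism modulo $\fm$. Hence it is an isomorphism. Also, $\cO'(j)$ is the unique deformation of $\cO(j)$ to $Z'$. It remains to identify $Z'$.

The conormal sequence gives an exact sequence
\[ H^0(T_{Y^*}|_Z)\to H^0(Z,\cO(1))\to\Ext^1(\Omega_Z,\cO_Z)\to H^1(T_{Y^*}|_Z).\]
The last group sits between $H^1(T_{Y^*})=H^1(\Omega_{Y^*}^{n-1}(1))$ and $H^2(T_{Y^*}(-1))=H^2(\Omega_{Y^*}^{n-1})$. On a smooth projective toric variety over any field, $H^a(\Omega^b\otimes\mathcal L)=0$ for $a>0$ and $\mathcal L$ ample, and $H^a(\Omega^b)=0$ for $a\ne b$ \cite{Dan,Mus}. As $n\ge4$, the last group vanishes.

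Now $H^0(Z,\cO(1))$ has basis $z^m$, for $m\in\partial\Delta^*\cap M^*$. Suppose that $m$ is interior to $\Delta^*_\alpha$. In Cox coordinates, the vector field $\prod_{\beta\ne\alpha}x_\beta^{\langle\beta,m\rangle}\,\partial/\partial x_\alpha$ is regular and takes $z^0$ to $z^m$. Hence $\Ext^1(\Omega_Z,\cO_Z)$ is spanned by the $z^p$ with $p\in P$.

We now induct over small graded extensions of the base, with kernel $\mathfrak k$. Lift the $\Psi_p$ homogeneously. The resulting hypersurface differs from $Z'$ by a weight zero element of $\Ext^1(\Omega_Z,\cO_Z)\otimes\mathfrak k$. We remove it by adding elements of $\mathfrak k$ of weight $-p$ to the $\Psi_p$. The isomorphism then lifts, and it lifts equivariantly because tori are linearly reductive.
\end{proof}

Suppose that the lemma applies to $R'=R/\fj_p$. For reasons of weight, $\Psi_p$ is then a multiple of $r_p$ and the other coefficients vanish. By Proposition \ref{prop:nontriv},
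\begin{equation}\label{eq:first}
\text{the hypersurface over $R/\fj_p$ is }\{z^0=c_pr_pz^p\},\text{ with }c_p\ne0.
\end{equation}

\subsection{Commutativity}\label{ss:comm}

\begin{lem}\label{lem:comm}
Every $\cO_\sigma(R')$ is commutative.
\end{lem}
\begin{proof}
The algebra $\varprojlim_k\cO_\sigma(R/\fm^k)$ has a topological $R$-basis consisting of homogeneous lifts of monomials. Let $I\subset\fm$ be the ideal generated by the coefficients of the commutators of basis elements, for all $\sigma$. It is finitely generated, and we must show that $I=0$. For any homogeneous ideal $\fj\supset I$ of finite colength, the commutator induces a biderivation of the commutative scheme over $R/\fj$, with coefficients in $I/\fj I$.

First take $\fj=\fm$. We get a biderivation of $Z$ whose coefficients span $I/\fm I$. Any derivation of $\Bbbk[x_1,\dots,x_n]/(x_1\cdots x_n)$ preserves each ideal $(x_i)$, as one sees by applying it to $x_1\cdots x_n$. So our biderivation restricts to a logarithmic bivector field on each component of $Z$. The logarithmic tangent bundle of a complete toric variety is trivial, so these fields are torus-invariant. It follows that $I/\fm I$ has weight zero. Thus $I=I_0R$ for an ideal $I_0\subset\fm_0$. In the chart of a maximal cone, the biderivation has the form
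\[ \{x_j,x_k\}=\pi_{jk}\,x_jx_k,\qquad\pi_{jk}\in I/\fm I.\]

Next take $\fj=\fj_p$, which contains $\fm_0$ and hence $I$. The weight $-p$ parts of $I$ and $\fj_pI$ are $r_pI_0$ and $r_p\fm_0I_0$. Since $R$ is a domain, $I/\fj_pI=(I/\fm I)\otimes_\Bbbk R/\fj_p$. So the biderivation lifts to the hypersurface \eqref{eq:first}.

In our chart this hypersurface is $x_1\cdots x_n=c_pr_px^{\ell}$, where $\ell=(\ell_1(p),\dots,\ell_n(p))$. Write $\{x_j,x_k\}=\pi_{jk}x_jx_k+r_pg_{jk}$. Apply $\{-,x_k\}$ to the equation of the hypersurface and extract the coefficient of $r_p$. We obtain
\[ c_p\Big(\sum_j\pi_{jk}\Big)x_kx^\ell+\sum_jg_{jk}\prod_{l\ne j}x_l=c_p\Big(\sum_j\ell_j\pi_{jk}\Big)x_kx^\ell\qquad\text{modulo }x_1\cdots x_n.\]
The middle sum vanishes to order $n-1\ge3$ at the origin. So if $x^\ell$ has degree at most one, then $\sum_j\pi_{jk}=\sum_j\ell_j\pi_{jk}$.

Take $p$ to be the vertex of $\Delta^*$ belonging to the chart. Then $x^\ell=1$, and we find $\sum_j\pi_{jk}=0$. Now take $p$ to be the next lattice point along the $i$th edge at this vertex, which also lies in $P$. Then $x^\ell=x_i$, and we find $\pi_{ik}=0$. Hence the biderivation of $Z$ vanishes, $I=\fm I$, and $I=0$.
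\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
By Lemma \ref{lem:comm}, we may apply Lemma \ref{lem:commdef} to each $R/\fm^k$ and pass to the limit. The resulting $\Psi_p$ has weight $-p$, so it lies in $r_pR_0$. By \eqref{eq:first}, it lies in $r_pR_0^\times$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Specialization to the Novikov field}

Let $b_p$ be the image of $\Psi_p$ under $R\to\Lambda$. Units of $R$ map to elements of valuation zero, so $\val(b_p)=\kappa_p$. The ring $S_b=S_R\otimes_R\Lambda$ is the homogeneous coordinate ring of $X^*_b$. Equipping the $L_i$ with the zero bounding cochain makes $\cA_\Lambda=\cA_R\otimes_R\Lambda$ a full subcategory of $\cF(X,D,\kappa;\Lambda)^{\mathsf{bc}}$.

Let $\cB$ be the $\Lambda$-linear category with objects $\Z$ and $\Hom(i,j)=(S_b)_{j-i}$. There are $A_\infty$ functors
\begin{equation}\label{eq:span}
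\Perf X^*_b\longleftarrow\cB\longrightarrow\cA_\Lambda,\qquad\cO(i)\leftarrow i\to L_i.
\end{equation}
The second comes from Proposition \ref{prop:B}, after passing to a strictly unital model of $\cA_\Lambda$. Both are quasi-isomorphisms on morphisms from $i$ to $j$ when $i<j$.

The monomials $z^m$, $m\in\partial\Delta^*\cap M^*$, define Koszul complexes in $\Tw\cB$, and also in $\Tw\cA_R$. We again call them $\Kos(i)$. Both functors in \eqref{eq:span} annihilate them. For the first, this holds because the monomials have no common zero. For the second, $hom_{\cA_R}(L_j,\Kos(i))$ is a finite complex of finite free $R$-modules, which is acyclic modulo $\fm$ by Proposition \ref{prop:koszul}. It is therefore contractible, and stays so over $\Lambda$.

Let $\mathcal Q$ be the dg quotient \cite{Dri} of $\Tw\cB$ by the subcategory generated by the $\Kos(i)$. Its homotopy category is the Verdier quotient. The next lemma is a form of Serre's description of sheaves by graded modules.

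\begin{lem}\label{lem:quot}
Let $\Phi:\cB\to\cC$ be an $A_\infty$ functor which annihilates every $\Kos(i)$, and is a quasi-isomorphism on morphisms from $i$ to $j$ whenever $i<j$. Then the induced functor $\mathcal Q\to\Tw\cC$ is cohomologically fully faithful.
\end{lem}
\begin{proof}
Call an object of $\Tw\cB$ \emph{torsion} if it is generated by the $\Kos(i)$. The cohomology of the Koszul complex of $S_b$ has finite length. So a torsion object $N$ satisfies $\Hom^*(N,l)=0$ for $l\gg0$.

The Koszul complex of the $k$th powers of our monomials is torsion, by the octahedral axiom. Twist it so that its first term is $j$. The remaining terms form a complex $E_k$ of objects $\ge j+k$, and there is a morphism $j\to E_k$ with torsion cone. For large $k$, the composite
\[ \Hom^*_\cB(i,E_k)\to\Hom^*_{\mathcal Q}(i,E_k)\cong\Hom^*_{\mathcal Q}(i,j)\to\Hom^*_\cC(\Phi i,\Phi j)\cong\Hom^*_\cC(\Phi i,\Phi E_k)\]
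is an isomorphism, by the hypothesis on $\Phi$.

It now suffices to show that every element of $\Hom^*_{\mathcal Q}(i,j)$ comes from $\Hom^*_\cB(i,E_k)$ for large $k$. Represent it by a diagram $i\to E\leftarrow j$, where $j\to E$ has torsion fibre $N$. For large $k$ we have $\Hom^*(N,E_k)=0$. So $j\to E_k$ factors through $E$, as required.
\end{proof}

\subsection{Smoothness of the mirror}

The following standard tropical argument (compare \cite[Proposition B.1]{GHHPS2}) is our only use of the condition on characteristic.

\begin{lem}\label{lem:smooth}
The variety $X^*_b$ is smooth over $\Lambda$.
\end{lem}
\begin{proof}
It is enough to show that $X^*_b$ is transverse to every torus orbit. Put $b_0=-1$. Suppose that transversality fails at a $\bar\Lambda$-point $z$ of the orbit corresponding to a face of $\Delta^*$, possibly $\Delta^*$ itself. The equation and its logarithmic derivatives then vanish at $z$. So $\sum b_pz^p\cdot(1,p)=0$ in $\Gamma\otimes\bar\Lambda$, where $p$ runs over the points of $P\cup\{0\}$ in this face.

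Since $\val(b_p)=\kappa_p$, the terms of least valuation are indexed by the vertices of a simplex in the triangulation given by $\Sigma_\kappa$. Their leading coefficients give a non-trivial linear relation among the corresponding vectors $(1,p)$, over $\bar\Bbbk$. But these vectors belong to a basis of $\Gamma\otimes\bar\Bbbk$, because the volumes of the maximal simplices are invertible in $\Bbbk$.
\end{proof}

\subsection{Split-generation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:quot} to both functors in \eqref{eq:span}. The $\cO(i)$ split-generate $\Perf X^*_b$ \cite[Theorem 4]{Orl}, and $X^*_b$ is smooth by Lemma \ref{lem:smooth}. We obtain
\[ D^b_{dg}Coh(X^*_b)\simeq\Perf X^*_b\simeq\Perf\mathcal Q\simeq\Perf\cA_\Lambda\subset\Perf\cF(X,D,\kappa;\Lambda)^{\mathsf{bc}}.\]
This proves (1).

For (2), we use automatic split-generation \cite[Theorem 1]{Gan}, \cite{San}. Under the hypotheses of \cite[Section 2.5]{SS}, it states that a non-zero homologically smooth full subcategory of the $\Z$-graded Fukaya category of a closed connected Calabi--Yau manifold split-generates. The category $\Perf X^*_b$ is homologically smooth because $X^*_b$ is smooth and projective \cite{LS}. Hence $\cA_\Lambda$ is homologically smooth, and the inclusion above is a quasi-equivalence.
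\end{proof}

\end{document}
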